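\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\dP}{\mathrm{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ic}{\mathtt{ic}}
\newcommand{\IC}{\mathtt{IC}}
\newcommand{\icp}{\ic(\Pi;X,Y)}
\newcommand{\psim}{\pi_{\mathtt{sim}}}
\newcommand{\Px}{\Pi_{\cX}}
\newcommand{\Py}{\Pi_{\cY}}
\newcommand{\eptail}{\ep_{\mathtt{tail}}}

\begin{document}

\title{A Short Proof of the Information Complexity Density Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties hold correlated random variables and wish to reproduce, up to statistical distance $\ep$, the transcript of a given interactive protocol. Why must they communicate roughly as many bits as the $\ep$-tail of its information complexity density $\ic$? Tyagi, Venkatakrishnan, Viswanath, and Watanabe proved this bound by a reduction to secret key agreement. We give a direct proof, which consists of Bayes' rule, two applications of the Cauchy--Schwarz inequality, and Markov's inequality. It shows that an $\ep$-simulation with $\ell$ bits can exist only if $\Pr(\ic>\la)\le \ep+2^{(\ell-\la)/2}$ for all $\la$. This implies the original bound and removes its dependence on three auxiliary information spectrums.
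\end{abstract}

\section{Introduction}

Party 1 holds $X$, Party 2 holds $Y$, and a protocol $\pi$ run on these inputs would produce the transcript $\Pi$. The parties would like to obtain such a transcript more cheaply, and they tolerate an error $\ep$ in statistical distance. How small can the number $D_\ep(\pi)$ of bits that they exchange be?

For many independent copies and vanishing error, the cost per copy is the information complexity $\IC(\pi)=I(\Pi\wedge X|Y)+I(\Pi\wedge Y|X)$; see \cite{BR,TVVW}. For a single copy, Tyagi, Venkatakrishnan, Viswanath, and Watanabe \cite{TVVW} showed that one should look at the tail of the following quantity, whose mean is $\IC(\pi)$.

\begin{definition}[{\bf Information complexity density} \cite{TVVW}]
For $(\tau,x,y)$ in the support of $\dP_{\Pi XY}$, let
\[
\ic(\tau;x,y)=\log\frac{\dP_{\Pi|XY}(\tau|x,y)}{\dP_{\Pi|X}(\tau|x)}
+\log\frac{\dP_{\Pi|XY}(\tau|x,y)}{\dP_{\Pi|Y}(\tau|y)}.
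\]
Outside the support, we put $\ic(\tau;x,y)=-\infty$.
\end{definition}

Their main theorem \cite[Theorem 1]{TVVW} bounds $D_\ep(\pi)$ from below, up to correction terms, by the $\ep$-tail $\sup\{\la:\Pr(\icp>\la)>\ep\}$. It holds for any number of rounds, and even when $\Pi$ is an arbitrary random variable correlated with $(X,Y)$. We give a short proof of this theorem in the same generality.

\subsection{Summary of results}

{\bf Lower bound.} We show that for every $\delta>0$,
\[
D_\ep(\pi)\ge\sup\{\la:\Pr(\icp>\la)\ge\ep+\delta\}-2\log(1/\delta).
\]
The bound of \cite{TVVW} has the same form with a larger correction, which depends on the spectrums of three further information densities. As a function of $\delta$, our correction is optimal to within two bits.

{\bf Amortized regime.} The asymptotic converses of \cite{TVVW} follow in a few lines each. The upper bound of \cite{TVVW} for protocols with few rounds is a separate result, which we neither use nor reprove.

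\subsection{Proof techniques}

{\bf The earlier proof.} The argument in \cite{TVVW} couples the simulated transcript with the true one and appends a data exchange protocol \cite{TVW}, after which both parties know $(X,Y)$. It then conditions on an event found by spectrum slicing, extracts a secret key by the leftover hash lemma, and bounds the length of this key by the conditional independence testing bound of \cite{TW15}. The converse in \cite{TVW} for the case $\Pi=(X,Y)$ also passes through secret keys. We know of no other proof of the general theorem; see \cite{STW} for a survey of the area.

{\bf The present proof.} We evaluate the density of the {\it target} distribution at the {\it simulated} outputs, and bound the mean of $2^{\ic/2}$ over the event that these outputs agree. The reason for the exponent $1/2$ is that $\dP_{XY}\,2^{\ic/2}$ is the geometric mean of $\dP_X\dP_{Y|X\Pi}$ and $\dP_Y\dP_{X|Y\Pi}$. When the outputs agree, we may insert the output of Party 1 in the first factor and that of Party 2 in the second. On a rectangle of inputs each factor can then be summed explicitly, and the Cauchy--Schwarz inequality does the rest. The simulation error enters only once, through the probability of a single event.

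{\bf Related ideas.} The partition of the inputs into rectangles is due to Yao \cite{Yao} (see \cite{KN}), and summing the square roots of their sizes is a familiar step in discrepancy arguments. We measure rectangles under $\dP_X\times\dP_Y$; comparison with a product distribution is also the idea behind \cite{TW15}. Our moment bound is an exponential counterpart of the inequality $\IC(\pi)\le|\pi|$ used in \cite{BR}. Romashchenko and Zimand \cite{RZ} derived a pointwise counterpart from rectangles alone, in terms of Kolmogorov complexity and with a loss logarithmic in the input length. Other exponential or pointwise forms of information cost appear in \cite{PP,Yu,IR}. For computing many independent copies of a function, strong converses were obtained by a change of measure in \cite{TW20} and, with no limit on the rounds, in \cite{Sur}. Those results concern a different problem and are not single-shot tail bounds.

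\subsection{Organization}
Section~\ref{s:problem} fixes the model and Section~\ref{s:results} states the results. The lower bound is proved in Section~\ref{s:proof} and its asymptotic consequences in Section~\ref{s:asymptotic}. Two examples appear in the Appendix.

\subsection{Notations}
Logarithms are binary, $2^{-\infty}=0$, and $\sup\emptyset=-\infty$. A conditional probability given an event of probability zero is taken to be $0$. The statistical distance is $d_{\mathtt{var}}(\dP,\mathrm{Q})=\sup_{\cE}|\dP(\cE)-\mathrm{Q}(\cE)|$. Statements of \cite{TVVW} are numbered as in its arXiv version.

\section{Problem Statement}\label{s:problem}

We work in the model of \cite{TVVW}. The inputs $X$ and $Y$ take values in finite sets $\cX$ and $\cY$. The parties have public and private coins, which are jointly independent of $(X,Y)$. They take turns sending bit strings and finally produce an output each. Every message and output is a function of the {\it view} of its producer, namely that party's input, the coins it can see, and the earlier messages.

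In a {\it tree protocol}, the standard model of communication complexity, the parties walk down a binary tree. Each internal node belongs to one party, who sends the bit that selects a child. The length $|\pi|$ is the depth of the tree.

The lower bound of \cite{TVVW} also covers a larger class, which we call {\it general protocols}. Here the set $\cC_i$ of admissible messages in round $i$, and the rule for stopping after them, may depend on a random variable $V_i$ that each party can compute from its own view with probability one. For such a protocol we write $|\pi|\le\ell$ if either of the following holds:
\begin{enumerate}
\item[(a)] the sets $\cC_i$ are prefix-free, and no execution sends more than $\ell$ bits;
\item[(b)] for each value of the coins, the transcript takes at most $2^\ell$ values.
\end{enumerate}
Condition (b) is the property of length used in \cite[Section V-E]{TVVW}. Some such convention is necessary: if the ends of messages were marked free of charge, the bound of \cite{TVVW} would be false (Example~\ref{ex:delimiters}).

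\begin{definition}[{\bf $\ep$-Simulation} \cite{TVVW}]
Let $\Pi$ be the transcript of a private coin protocol $\pi$. A protocol $\psim$ with outputs $\Px$ and $\Py$ is an {\it $\ep$-simulation} of $\pi$ if
\begin{equation}\label{e:sim}
d_{\mathtt{var}}\left(\dP_{\Pi\Pi XY},\dP_{\Px\Py XY}\right)\le\ep.
\end{equation}
The least length of an $\ep$-simulation is denoted by $D_\ep(\pi)$.
\end{definition}

Both definitions involve $\pi$ only through $\dP_{\Pi XY}$. We therefore use them, with the same notation, for any discrete random variable $\Pi$ jointly distributed with $(X,Y)$.

\section{Main Results}\label{s:results}

\subsection{Lower bound}

\begin{theorem}\label{t:main}
Let $\dP_{\Pi XY}$ be arbitrary and $0\le\ep\le1$. If there is an $\ep$-simulation with $|\psim|\le\ell$, then for every real $\la$,
\begin{equation}\label{e:tail}
\Pr\left(\icp>\la\right)\le\ep+2^{(\ell-\la)/2}.
\end{equation}
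Consequently, for every $\delta>0$,
\begin{equation}\label{e:lower}
D_\ep(\pi)\ge\sup\{\la:\Pr(\icp>\la)\ge\ep+\delta\}-2\log(1/\delta).
\end{equation}
\end{theorem}

The term $2\log(1/\delta)$ cannot be lowered by more than two bits (Example~\ref{ex:tight}).

{\bf The fudge parameters.} To state the bound of \cite{TVVW}, consider the densities
\begin{gather*}
\zeta_1=-\log\dP_{XY}(X,Y),\qquad \zeta_2=-\log\dP_{X|Y\Pi}(X|Y,\Pi),\\
\zeta_3=\zeta_2-\log\dP_{Y|X\Pi}(Y|X,\Pi).
\end{gather*}
Choose intervals $J_1,J_2,J_3$ of lengths\footnote{In \cite{TVVW} a length $0$ is replaced by $1$, and the proof cuts each interval into slices of width at least $1$. Lengths in $(0,1)$ are likewise to be read as $1$. Without a floor, uniform $(X,Y)$ would allow $\Lambda_1\downarrow0$, and the stated lower bound would tend to infinity.} $\Lambda_1,\Lambda_2,\Lambda_3\ge1$ with $\sum_i\Pr(\zeta_i\notin J_i)\le\eptail$. For $0<\eta<1/3$, set
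\[
\ep'=\eptail+2\eta,\qquad
\la'=2\log(\Lambda_1\Lambda_3)+\log\Lambda_2-\log(1-3\eta)+9\log(1/\eta)+3.
\]

\begin{corollary}[{\cite[Theorem 1 and Remark 3]{TVVW}}]\label{c:original}
For every $\dP_{\Pi XY}$ and $0\le\ep<1$,
\[
D_\ep(\pi)\ge\sup\{\la:\Pr(\icp>\la)\ge\ep+\ep'\}-\la'.
\]
\end{corollary}
\begin{proof}
Take $\delta=\ep'$ in \eqref{e:lower}, and note that $2\log(1/\ep')\le2\log(1/\eta)\le\la'$.
\end{proof}

\subsection{Amortized regime}

Let $\Pi$ take finitely many values, let $\mathtt{V}(\pi)$ be the variance of $\icp$, and let $\pi^n$ consist of $n$ independent runs of $\pi$ on independent inputs. Write $Q$ for the tail function of the standard normal distribution.

\begin{corollary}\label{c:asymptotic}
\begin{enumerate}
\item[(i)] If $0<\ep<1$ and $\mathtt{V}(\pi)>0$, then
\[
D_\ep(\pi^n)\ge n\IC(\pi)+\sqrt{n\mathtt{V}(\pi)}\,Q^{-1}(\ep)-\log n-O(1).
\]
\item[(ii)] For fixed $\gamma>0$, every simulation of $\pi^n$ with at most $n(\IC(\pi)-\gamma)$ bits has error at least $1-2^{-\Omega(n)}$.
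\item[(iii)] For any sequence of protocols $\pi_n$ with inputs $(X_n,Y_n)$ and transcripts $\Pi_n$,
\[
\lim_{\ep\to0}\limsup_{n\to\infty}\frac{D_\ep(\pi_n)}{n}\ge
\inf\Big\{\alpha:\lim_{n\to\infty}\Pr\left(\ic(\Pi_n;X_n,Y_n)>n\alpha\right)=0\Big\}.
\]
\end{enumerate}
\end{corollary}

Parts (i) and (iii) give the converse halves of \cite[Theorems 3 and 7]{TVVW}. Part (ii) is \cite[Theorem 5]{TVVW}, and it becomes \cite[Theorem 6]{TVVW} when $\Pi$ is a function of $(X,Y)$.

\section{Proof of Lower Bound}\label{s:proof}

The first three steps below prove Theorem~\ref{t:main} for tree protocols, and the fourth extends it to general protocols. Throughout, $\ic$, $\dP_{Y|X\Pi}$ and $\dP_{X|Y\Pi}$ are the fixed functions determined by the target distribution $\dP_{\Pi XY}$.

\subsection{From the density to a single rectangle}

\begin{lemma}\label{l:rectangle}
For all $A\subseteq\cX$ and $B\subseteq\cY$, and all functions $f$ on $A$ and $g$ on $B$,
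\[
\sum_{\substack{(x,y)\in A\times B\\ f(x)=g(y)}}\dP_{XY}(x,y)\,2^{\ic(f(x);x,y)/2}\le\sqrt{\dP_X(A)\,\dP_Y(B)}.
\]
\end{lemma}
\begin{proof}
By Bayes' rule, the two ratios in the definition of $\ic$ equal $\dP_{Y|X\Pi}(y|x,\tau)/\dP_{Y|X}(y|x)$ and $\dP_{X|Y\Pi}(x|y,\tau)/\dP_{X|Y}(x|y)$. Hence
\[
\dP_{XY}(x,y)\,2^{\ic(\tau;x,y)/2}
=\sqrt{\dP_X(x)\dP_{Y|X\Pi}(y|x,\tau)}\;\sqrt{\dP_Y(y)\dP_{X|Y\Pi}(x|y,\tau)},
\]
where both sides vanish outside the support of $\dP_{\Pi XY}$. When $f(x)=g(y)=\tau$, write $f(x)$ for $\tau$ in the first root and $g(y)$ in the second. By the Cauchy--Schwarz inequality, the square of the sum in the lemma is at most
\[
\Bigg(\sum_{x\in A}\dP_X(x)\sum_{y\in\cY}\dP_{Y|X\Pi}(y|x,f(x))\Bigg)
\Bigg(\sum_{y\in B}\dP_Y(y)\sum_{x\in\cX}\dP_{X|Y\Pi}(x|y,g(y))\Bigg).
\]
Each inner sum is at most $1$.
\end{proof}

\subsection{From rectangles to an exponential moment}

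Let $\psim$ be a tree protocol of length at most $\ell$, and define
\[
Z=2^{\ic(\Px;X,Y)/2}\,\mathbf{1}\{\Px=\Py\}.
\]
Fix all the coins, which leaves the distribution of $(X,Y)$ unchanged. A bit from Party 1 splits the current set of inputs according to $x$, and a bit from Party 2 splits it according to $y$. Thus the leaves $m$ partition $\cX\times\cY$ into at most $2^\ell$ rectangles $A_m\times B_m$. In particular $\sum_m\dP_X(A_m)\dP_Y(B_m)=1$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:leaves}
\sum_m\sqrt{\dP_X(A_m)\,\dP_Y(B_m)}\le2^{\ell/2}.
\end{equation}
At each leaf, $\Px$ is a function of $x$ and $\Py$ is a function of $y$. By Lemma~\ref{l:rectangle}, the mean of $Z$ given the coins is therefore at most the left side of \eqref{e:leaves}. Averaging over the coins,
\begin{equation}\label{e:moment}
\mathbb{E}[Z]\le2^{\ell/2}.
\end{equation}

\subsection{From the moment to the tail}

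Let $\cE=\{(\tau,\tau',x,y):\tau=\tau',\ \ic(\tau;x,y)>\la\}$. By \eqref{e:sim}, Markov's inequality and \eqref{e:moment},
\begin{align*}
\Pr(\icp>\la)=\dP_{\Pi\Pi XY}(\cE)
&\le\ep+\dP_{\Px\Py XY}(\cE)\\
&=\ep+\Pr\big(Z>2^{\la/2}\big)\le\ep+2^{(\ell-\la)/2}.
\end{align*}
This is \eqref{e:tail}. If the left side is at least $\ep+\delta$, then $\ell\ge\la-2\log(1/\delta)$, which gives \eqref{e:lower}. \qed

\subsection{From tree protocols to general protocols}

Only the rectangles and \eqref{e:leaves} need to be supplied again. Fix the coins. For almost every choice, the parties agree on every $V_i$ at every input in the support of $\dP_{XY}$. Arrange the executions on these inputs in a finite tree that branches twice in each round, first on $V_i$ and then on the message.

The inputs in the support that reach a node $v$ are those in a rectangle $A_v\times B_v$. Indeed, a message splits the sender's side into disjoint sets and leaves the other side unchanged. The value of $V_i$ is a function of $x$ and also of $y$, so it splits both sides into disjoint sets, with one pair of sets for each child.

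Write $a_v=\dP_X(A_v)$ and $b_v=\dP_Y(B_v)$, and let $w$ range over the children of $v$. Put $N_v=1$ at a leaf, $N_v=\sum_wN_w$ at a message node, and $N_v=\max_wN_w$ at a $V_i$-node. At every internal node, two of the three quantities $N,a,b$ have a sum over the children that is at most their value at $v$. The third is, at each child, at most its value at $v$. Applying the Cauchy--Schwarz inequality to the first two,
\[
\sum_w\sqrt{N_wa_wb_w}\le\sqrt{N_va_vb_v}.
\]
By induction, the sum of $\sqrt{a_mb_m}$ over the leaves is at most $\sqrt{N_{\rm root}}$.

Finally, keep only one maximizing child at each $V_i$-node. The remaining tree has $N_{\rm root}$ leaves, and the paths to any two of them separate at a message node. So their transcripts are distinct, and under (a) they form a prefix-free set of strings of at most $\ell$ bits. Under either (a) or (b) we get $N_{\rm root}\le2^\ell$, and \eqref{e:leaves} follows. \qed

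\section{Asymptotic Consequences}\label{s:asymptotic}

We prove Corollary~\ref{c:asymptotic}. The density of $\pi^n$ is a sum $S_n$ of $n$ independent copies of the bounded random variable $\icp$.

{\it Part (i).} By the Berry--Esseen theorem \cite{Fel}, there is a constant $C$ such that
\[
\Pr\Big(S_n>n\IC(\pi)+t\sqrt{n\mathtt{V}(\pi)}\Big)\ge Q(t)-C/\sqrt n
\]
for all $t$ and $n$. For large $n$, take $t=Q^{-1}(\ep+(C+1)/\sqrt n)=Q^{-1}(\ep)-O(1/\sqrt n)$ and apply \eqref{e:lower} with $\delta=1/\sqrt n$.

{\it Part (ii).} By \eqref{e:tail} with $\la=n(\IC(\pi)-\gamma/2)$, the error $\ep$ satisfies
\[
1-\ep\le\Pr\big(S_n\le n(\IC(\pi)-\gamma/2)\big)+2^{-n\gamma/4}.
\]
The first term is $2^{-\Omega(n)}$ by the Chernoff bound.

{\it Part (iii).} For $\alpha$ below the infimum, there is a $\delta>0$ such that $\Pr(\ic(\Pi_n;X_n,Y_n)>n\alpha)\ge2\delta$ for infinitely many $n$. For these $n$ and all $\ep\le\delta$, \eqref{e:lower} gives $D_\ep(\pi_n)\ge n\alpha-2\log(1/\delta)$. \qed

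\section{Conclusion}

The lower bound of \cite{TVVW} is Markov's inequality applied to the moment bound \eqref{e:moment}. The simulating protocol enters that bound only through its rectangles and \eqref{e:leaves}. Theorem~\ref{t:main} therefore holds for every random partition of $\cX\times\cY$ into at most $2^\ell$ rectangles, chosen independently of the inputs and followed by local outputs, whether or not a protocol realizes it.

\appendix[Example Protocols]

\begin{example}[{\bf The correction term}]\label{ex:tight}
Let $X$ be a uniform bit, let the bit $Y$ differ from $X$ with probability $\delta\in(0,1/2]$ independently of $X$, and let $\pi$ exchange the two bits. Then $\icp$ equals $2\log(1/\delta)$ if $X\ne Y$, and $2\log(1/(1-\delta))$ otherwise. For $\ep=0$ the supremum in \eqref{e:lower} is $2\log(1/\delta)$, while $D_0(\pi)\le2$. So no correction smaller than $2\log(1/\delta)-2$ is valid in general. Moreover, $\psim=\pi$ gives $\mathbb{E}[Z]=2$, which is equality in \eqref{e:moment}.
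\end{example}

\begin{example}[{\bf Free delimiters}]\label{ex:delimiters}
Let $X$ and $Y$ be independent and uniform over the $k$-tuples of nonempty bit strings of total length $2k$. There are $4^k\binom{2k-1}{k-1}=2^{4k-O(\log k)}$ such tuples. If the ends of messages were marked for free, the parties could exchange their inputs with $4k$ bits by sending the strings in turn. But for $\Pi=(X,Y)$ the density $\icp$ is a constant of size $8k-O(\log k)$, and $\zeta_1,\zeta_2,\zeta_3$ are constant too. Corollary~\ref{c:original} would then fail for large $k$.
\end{example}

\end{document}
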